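\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Exact Zero-Energy Degeneracies for the Quantum Walk on the Penrose Lattice with Near Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum walk on the Penrose lattice with unit hopping along edges and hoppings $b$ and $c$ across the short diagonals of the thin and fat rhombi. For $b=c=0$ the walker is trapped by a level at $E=0$, known to hold a fraction $81-50\tau\approx9.83\%$ of the states, where $\tau$ is the golden ratio. We prove that a gap separates this level from the rest of the spectrum. We then determine what near hopping does to it. For $c=0$, ten-site ring states survive for every $b$, and for all but countably many $b$ the level holds exactly $(47-29\tau)/5\approx1.54\%$ of the states. Outside countably many algebraic curves in the $(b,c)$ plane the fraction is zero. The degeneracy therefore changes by jumps, with no threshold in the hopping strength.
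\end{abstract}

\maketitle

\section{Introduction}

A continuous-time quantum walk (CTQW) describes coherent transport on a network \cite{FG}. Its efficiency is commonly measured by the long time average of the return probability, which stays positive when one energy level holds a finite fraction of the states \cite{MB}.

The Penrose lattice has such a level. Kohmoto and Sutherland found strictly localized states at $E=0$ \cite{KS}. Their fraction $81-50\tau$ was conjectured by Arai \emph{et al.} \cite{Arai} and established by Koga and Tsunetsugu \cite{KT}. It reflects a local imbalance between the sublattices \cite{KT,DFK}, which also governs dimers \cite{FSP} and independent sets \cite{MSS}. Mirzhalilov and Oktel identified, by local arguments, sites on which all zero modes vanish \cite{MO}. Numerically the level is isolated by a gap of about $0.17$ \cite{KT}. We know of no earlier proof of this gap, although gaps in other quasicrystal models have been proved by computer \cite{HMT}.

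Much less is known once the bipartite structure is broken. Min and Wang \cite{MW} simulated the CTQW with the near hoppings $b$ and $c$. They estimated upper bounds on the zero-energy fraction of $12.7\%$ at $(b,c)=(1.618,0)$ and $6.3\%$ at $(1.618,0.85)$, and suggested that near hopping removes the localized states in a kind of phase transition. Randomly added diagonal bonds were studied numerically in Ref.~\cite{DFK}. For related Laplacians, Damanik \emph{et al.} \cite{DEFM} proved lower bounds on degeneracies and stressed the difficulty of showing that a list of localized states is complete.

In this paper we give the complete list of strictly localized zero modes of the model of Ref.~\cite{MW}, for generic $b$ with $c=0$ and for generic $(b,c)$. We also prove the gap at $b=c=0$. Section~\ref{def} defines the model and collects the geometry. Section~\ref{nn} treats edge hopping, Sec.~\ref{near} treats near hopping, and Sec.~\ref{end} states what remains open.

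\section{Definition}\label{def}

\subsection{Hamiltonian and return probability}

Let $\cT$ be a Penrose rhombus tiling with unit edges. On $\ell^2$ of its vertices,
\begin{equation}
H=A+bB+cC,\qquad b,c\in\mathbb R,
\end{equation}
where $A$, $B$ and $C$ are the adjacency operators of the edges, the short thin diagonals and the short fat diagonals. Let $\Lambda_L$ be the set of vertices in $[-L,L]^2$, and $\cZ(\Lambda)$ the space of solutions of $H\psi=0$ supported in $\Lambda$. The zero-energy fraction is
\begin{equation}
\nu(b,c)=\limsup_{L\to\infty}\frac{\dim\cZ(\Lambda_L)}{|\Lambda_L|}.
\end{equation}
The nullity of $H$ truncated to $\Lambda_L$ differs from $\dim\cZ(\Lambda_L)$ by $O(L)$, so $\nu$ is the infinite-size value of the ratio $D_0/N$ of Ref.~\cite{MW}.

Let $\Pi_E$ be the eigenprojections of $H$. By Wiener's theorem the long time return probability is
\begin{equation}\label{R}
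R_j=\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta|\langle j|e^{-iHt}|j\rangle|^2dt
=\sum_E\langle j|\Pi_E|j\rangle^2 .
\end{equation}
We write $\overline\chi$ for the lower limit of the mean of $R_j$ over $\Lambda_L$.

\subsection{Local geometry}

We use de Bruijn's arrows and vertex types \cite{dB}. The \emph{pole} of a rhombus is the corner where its two double-arrow edges meet, with angle $72^\circ$ if fat and $144^\circ$ if thin. The opposite corner is the \emph{tip}, and the other two are \emph{sides}. A single-arrow edge has a \emph{head} (a fat tip or thin side) and a \emph{foot} (a fat side or thin tip). The vertex types are:
\begin{itemize}
\item Q, K, S: the pole of $1,3,5$ fat and $2,1,0$ thin rhombi;
\item D: a thin tip and two fat sides;
\item J: in cyclic order a fat side, thin side, fat tip, thin side and fat side;
\item the \emph{hubs} S3, S4, S5: $3,4,5$ fat tips and $2,1,0$ nonadjacent pairs of thin sides.
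\end{itemize}
The frequencies of D, Q, S and S5 are $\tau^{-2}$, $\tau^{-4}$, $\tau^{-5}/\sqrt5$ and $\tau^{-7}/\sqrt5$.

The tiling $\cT$ arises by two standard subdivisions from a Penrose tiling $\cT'$ with edge $\tau^2$, whose rhombi we call supertiles. In the same way $\cT'$ arises from $\cT''$. Primes indicate the tiling to which a type refers. Table~\ref{tab} gives the result of the two subdivisions.

\begin{table}[h]
\begin{tabular}{|l|l|l|}\hline
 & fat supertile & thin supertile\\ \hline
pole, sides & $P=0$, $Y_\pm=\tau^2[\pm36]$ & $P=0$, $Y_\pm=\tau^2[\pm72]$\\
tip & $Z=\tau^3[0]$ & $X=\tau[0]$\\
on double edges & $J_\pm=\tau[\pm36]$ & $J_\pm=\tau[\pm72]$\\
on single edges & $Q_\pm=Y_\pm+[\mp36]$ & $Q_\pm=X+[\pm108]$\\
interior & $d=[0]$, $K=\tau[0]$, $J_0=2\tau[0]$, & $D_\pm=[\pm36]$\\
 & $r_\pm=K+[\pm36]$ & \\ \hline
edges of $\cT$ & $d\sim P,J_\pm$;\quad $K\sim J_\pm,r_\pm$; & $D_\pm\sim P,X,J_\pm$;\\
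 & $r_\pm\sim Y_\pm,J_0$;\quad $Q_\pm\sim Y_\pm,J_0$; & $Q_\pm\sim X,J_\pm$;\\
 & $J_\pm\sim Y_\pm$;\quad $J_0\sim Z$ & $J_\pm\sim Y_\pm$\\ \hline
$b$ bonds & $dK$, $r_\pm Q_\pm$ & $D_\pm Q_\pm$\\ \hline
\end{tabular}
\caption{Vertices of $\cT$ in a supertile. Here $[\theta]$ is the unit vector at $\theta$ degrees. The vertices $d$, $r_\pm$, $D_\pm$ have type D.}\label{tab}
\end{table}

The following facts are read from the table, applied to $\cT$ or to a coarser tiling.

(G1) The poles of $\cT'$ are the S vertices of $\cT$. The D$'$ vertices, J$'$ vertices and hubs of $\cT'$ are the S3, S4 and S5 vertices of $\cT$, respectively. We call the five supertiles around an S$'$ pole a \emph{star}.

(G2) Each J vertex has one hub neighbor. Put $J_\pm^*=P$ and $J_0^*=K$. Let $e$ be a single edge of $\cT'$, with head $T$, foot $m$ and Q vertex $Q_e$. Each supertile along $e$ contains one $J$ adjacent to both $T$ and $Q_e$. It also contains one D vertex $D(e,J)$ with neighbors $m,J,J^*$ and a $b$ bond to $Q_e$.

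(G3) The sides of a thin supertile are two J$'$ vertices if its pole is K$'$, and a J$'$ vertex and a hub of $\cT'$ if its pole is Q$'$. Each J$'$ vertex \emph{links} two such poles, so these poles form strings. Along a string, the Q$'$ poles form \emph{pairs}, one for each J$''$ vertex, or closed \emph{pentagons}, one for each hub of $\cT''$. The K$'$ poles form runs of one, three or five around a Q$''$, K$''$ or S$''$ pole. A run of five is closed, and we call it a \emph{crown}.

(G4) Among the five fat tips around an S vertex, the hubs are exactly the tips $X$ of thin supertiles. There are at most two, and they are not consecutive. Such a hub is the tip of only one fat rhombus with an S pole, which lies between its two thin pairs.

From now on the name of a vertex also denotes the amplitude on it.

\section{Quantum Walk with Edge Hopping}\label{nn}

\begin{theorem}\label{gap}
The operator $A$ has no spectrum in $0<|E|\le3\times10^{-4}$.
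\end{theorem}

\subsection{Forbidden Sites and the Gap}

Let $U$ consist of the vertices of types D, Q and S5, except that in each star the five $d$ are replaced by $P$ and the five $J_\pm$. Let $W$ be its complement. The density of $U$ is
\[
u_0=\tau^{-2}+\tau^{-4}+(\tau^{-7}+\tau^{-9})/\sqrt5=41-25\tau,
\]
which is the maximal independent-set density of Ref.~\cite{MSS}. By Table~\ref{tab}, no edge joins two vertices of $U$, and a vertex of $W$ has at most three neighbors in $W$. So, as in Ref.~\cite{DFK},
\begin{equation}
A=\begin{pmatrix}0&M\\ M^T&A_W\end{pmatrix},\qquad \|A_W\|\le3 .
\end{equation}
We prove a uniform version of the forbidden-site arguments of Refs.~\cite{KT,MO}:
\begin{equation}\label{M}
\|\phi\|^2\le1100\,\|M\phi\|^2\qquad\text{for all }\phi\in\ell^2(W).
\end{equation}
This gives the theorem, because the Schur complement $(M^TM+EA_W-E^2)/E$ of $A-E$ is then invertible in the stated range.

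Let $f=M\phi$ and $\|f\|=1$. The components of $f$ are
\[
f_{D(e,J)}=m+J+J^*,\quad f_{Q_e}=m+J+\tilde J,\quad f_d=P+J_++J_-,\quad f_Z=\textstyle\sum J,
\]
where $J,\tilde J$ are the J neighbors of $Q_e$, the vertex $d$ lies outside the stars, and $Z$ has type S5. In a star we also have $f_P=\sum d$ and $f_J=Y+K+\tilde K+d+\tilde d$. Each norm below is taken over all vertices of the family concerned.

\emph{(i) Around S5 vertices.} Sixteen components of $f$ involve only the fifteen surrounding amplitudes $(J^*,J,m)$. In the five Fourier modes, the sum of their squares has the matrix
\[
\begin{pmatrix}2&2&\gamma\\2&2+\gamma^2+5\delta_{\gamma,2}&2\gamma\\ \gamma&2\gamma&3\end{pmatrix},
\qquad\gamma\in\{2,\tau,\tau^{-1}\}.
\]
For $\gamma=2$ the inverse has trace $3.7$ and last entry $1.8$. Otherwise these are $12/[\gamma^2(4-\gamma^2)]<9$ and $2/(4-\gamma^2)<1.8$. So this family has norm at most $3$, and its feet $m$ have squared norm at most $1.8$. The family includes all S4 vertices, all Q$'$ poles, and the tips $X$ of the thin supertiles at these poles. The two other $J_\pm$ at a Q$'$ pole equal $f_D-X-P$, and have norm at most $1+3\sqrt3<6.2$.

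\emph{(ii) At K$'$ poles.} Let $X$ be the tip of the thin supertile at $P$. Let $J_1,\dots,J_4$ lie in order on the double edges, with $J_1,J_4$ on the thin supertile. We know $X+P+J_1$, $X+P+J_4$ and the three sums $P+J_i+J_{i+1}$. Solving gives
\begin{equation}\label{K}
(P,J_1,J_2,J_3,J_4)=(-2,1,1,1,1)X+\text{errors},
\end{equation}
where the errors are signed sums of $5,4,2,2,4$ components of $f$.

\emph{(iii) At links.} A J$'$ vertex is the tip of a fat supertile whose sides are thin tips $X,\tilde X$ of the two linked poles. Let $P$ be one of these poles and $J$ the vertex on its double edge to the link. In the fat supertile,
\begin{equation}\label{link}
X-\tilde X=f_{r_+}-f_{r_-},\qquad K=J+f_r-f_Q,\qquad J_0=P+f_Q-f_D .
\end{equation}
In the last two formulas we orient each string and take the pole preceding the link.

\emph{(iv) The thin tips of K$'$ poles.} Outside crowns, each is at most two links from a thin tip of a Q$'$ pole, and each of the latter serves at most two. Step (i) and the first formula of (\ref{link}) use disjoint components of $f$. By the Cauchy--Schwarz inequality the squared norm is at most $2(1.8)+2\tau^2<8.9$.

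In a crown the five $X$ are the sides of the central star, so $\sum f_J-2f_P=\sum X+2\sum K$. By (\ref{K}) and (\ref{link}), each $K-X$ is a signed sum of six components, all thirty being distinct. Thus $3\sum X$ is a combination of components whose squared coefficients sum to $5+4+120=129$. The constant mode of $X$ therefore contributes at most $129/45$ to the squared norm. By (\ref{link}) the other modes contribute at most $2/(3-\tau)$. Altogether these tips have norm less than $3.7$.

\emph{(v) The remaining sites.} The family (\ref{K}) has norm at most $3.7\sqrt8+\sqrt{17}<14.6$. Its part used in (\ref{link}) has norm at most $3.7\sqrt5+3<11.3$. So the $(K,J_0)$ at links have norm at most $(11.3^2+6.2^2+3^2)^{1/2}+2<15.3$.

In a star, $(d+K)+(\tilde d+\tilde K)=f_J-Y$. The least singular value of $1+\text{shift}$ on a pentagon is $1/\tau$. Since $\|K\|<15.6$ and $\|Y\|<3.94$, we get $\|d\|\le\|K\|+\tau(1+\|Y\|)<23.6$.

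These families cover $W$, and $3^2+6.2^2+3.7^2+14.6^2+15.3^2+23.6^2<1100$. This proves (\ref{M}) and Theorem~\ref{gap}. \qed

\subsection{Degeneracy and Return Probability}

By (\ref{M}), zero modes vanish on $W$ and $M$ has independent columns. Counting dimensions recovers the known value $\nu_0=\nu(0,0)=2u_0-1=81-50\tau$, as a true limit. Since $\sum_{j\in\Lambda}\langle j|\Pi_0|j\rangle\ge\dim\cZ(\Lambda)$, the mean of $\langle j|\Pi_0|j\rangle$ over $U$ is at least $\nu_0/u_0$, the value noted in Ref.~\cite{DFK}. Equation~(\ref{R}) then gives
\begin{equation}
\overline\chi\ge\nu_0^2/u_0>0.0175,
\end{equation}
compared with $\nu_0^2\approx0.0097$ from the degeneracy bound used in Ref.~\cite{MW}.

By Theorem~\ref{gap} and $\|A\|\le7$, the operators $(1-A^2/49)^n$ converge to $\Pi_0$ exponentially fast in norm. They have range $2n$. Hence the trapped part $\Pi_0|j\rangle$ of a walker decays exponentially away from $j$, uniformly in $j$. This decay was observed numerically in Ref.~\cite{DFK}.

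\section{Near Hopping}\label{near}

\subsection{Surviving states}

Around an S5 vertex, the ten vertices $D(e,J)$ form a cycle. Give them alternating amplitudes $\pm1/\sqrt{10}$. This \emph{ring} is a state of Ref.~\cite{KS}. Consecutive vertices share either $J$ and $J^*$, or $m$ and $Q_e$, so the ring is annihilated by $B$ as well as by $A$. Distinct rings have disjoint supports, and their density is
\[
\rho=\tau^{-7}/\sqrt5=(47-29\tau)/5 .
\]
Hence for $c=0$ and \emph{every} $b$ we have $\nu\ge\rho$, $R_j\ge1/100$ on each ring site, and $\overline\chi\ge\rho/10$. Our main result is that generically nothing else survives.

\begin{theorem}\label{main}
There are $b_0<\infty$ and a countable set $\cE\subset(-b_0,b_0)$ of algebraic numbers with the following properties.

(a) If $c=0$ and $|b|\ge b_0$, then $0$ is isolated in the spectrum of $H$, and the rings are an orthonormal basis of $\ker H$.

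(b) If $c=0$ and $b\notin\cE$, every finitely supported zero mode is a combination of rings, and $\nu(b,0)=\rho$.

(c) If $b\notin\cE$, then for all but countably many $c$ there is no finitely supported zero mode, and $\nu(b,c)=0$.

(d) Let $\eta>0$. Only finitely many $b$ have $\nu(b,0)>\rho+\eta$. For $b\notin\cE$, only finitely many $c$ have $\nu(b,c)>\eta$. The set $\{(b,c):\nu(b,c)>\eta\}$ lies in an algebraic curve.
\end{theorem}

We prove (a) in the next two subsections and deduce the rest in Sec.~\ref{trans}. We work with the real quadratic form $F=\frac12\langle\psi,H\psi\rangle$, and call a form \emph{regular} if its operator has a bounded inverse. Bounded invertible changes of coordinates preserve regularity.

We also use an elimination rule. Suppose a block $\xi$ of coordinates enters only through $\langle\xi,g\rangle$, where $g$ is another block. Then the form is regular if and only if its restriction to $\xi=g=0$ is regular, since a shift of $\xi$ absorbs all other terms containing $g$.

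\subsection{Reduction to the poles of the supertiles}

Let $c=0$ and $b\ne0$. No two D vertices are bonded, so each D amplitude enters $F$ only as the multiplier of $g_D=(H\psi)(D)$.

Around a head $T$, the quantities $-(J+J^*)$ and $m+bQ_e$ alternate along a path of five terms (S4) or a cycle of ten (S5). Up to sign, the $g_{D(e,J)}$ are their consecutive differences. Call one of these quantities $q_T$. For an S3 vertex $h$ put $q_h=-(J+J^*)$, using its only J neighbor.

Replace all J, Q and K amplitudes by the $q$ and the $g_D$, omitting one $g_D$ from each cycle. The inverse change is local: one recovers $J_\pm$ and $Q_e$, then $K$ from $g_d$, then $J_0$. The ten D amplitudes of a cycle become nine multipliers and the ring coordinate, which is absent from $F$. By the elimination rule, (a) follows if $F$ is regular on the subspace
\begin{equation}\label{con}
J=-q_h-J^*,\qquad bQ_e=q_T-m,\qquad bK=-(P+J_++J_-),
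\end{equation}
where $h$ is the hub next to $J$. Indeed, $H$ then has closed range and the stated kernel.

Put $j_h=\sum_{J\sim h}J$. On this subspace,
\[
F=\sum_hhj_h+\sum_eQ_e(m+J+\tilde J)+\sum_{\rm fat}K(J_++J_-).
\]
Every J vertex has two neighbors of type Q or K, so
\[
\sum_eq_T(J+\tilde J)+\sum_{\rm fat}(q_{Y_+}J_++q_{Y_-}J_-)=2\sum_hq_hj_h .
\]
Substituting (\ref{con}) and $q_{Y_\pm}=-P-J_\pm$ gives the exact identity
\begin{equation}\label{F}
bF=\sum_h(bh+2q_h)j_h-2\sum_{\rm fat}J_+J_-+\sum_em\,(3q_T+J^*+\tilde J^*-m).
\end{equation}
We use $(P,h,j)$ as coordinates. This is again a local change, since $j_h=-\sum_{J\sim h}(q_h+J^*)$ determines $q$ successively at S3, S4 and S5 vertices.

Next we rescale. Write $P=x$ at Q$'$ poles, $P=bs$ at S$'$ poles, and $P=k$ at K$'$ poles outside crowns. On a crown write $P_i=k+b\kappa_i$, with $i$ modulo $5$ and $\sum\kappa_i=0$, and put
\[
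n_i=\kappa_{i-1}+\kappa_{i+1},\qquad u_{i+1/2}=(\kappa_i+\kappa_{i+1})/3 .
\]
Set $j_h=\hat\jmath_h/b$, except that $j=n_i+\hat\jmath/b$ at the thin tip $X_i$ of crown pole $i$.

As $|b|\to\infty$, the only large $q$ are the following, up to $O(1)$: $q=-bs$ at the sides of a star, $q=-bu$ at a crown link, and $q=-b\kappa_i$ at the two D$'$ neighbors of crown pole $i$. Also $K\to-\sigma$. Here $\sigma=s$ in a star, $\sigma=u_{i-1/2},\kappa_i,u_{i+1/2}$ in the three fat supertiles at crown pole $i$, and $\sigma=0$ elsewhere. The terms of (\ref{F}) behave as follows.
\begin{itemize}
\item The terms of order $b$ are $-2bs\sum n_i$ and $bX_i(n_i-3u_{i-1/2}-3u_{i+1/2}+2\kappa_i)$. Both vanish.
\item The coefficient of $\hat\jmath_h$ tends to $h-h^\circ$. Here $h^\circ=2s$ at the sides of a star, and $h^\circ=2u$ at a crown link. At each of the two D$'$ vertices that are opposite the link in a fat supertile, $2q$ contributes $-2\kappa_i$ and $-2J_+J_-$ contributes $-2(u-\kappa_i)$, so again $h^\circ=2u$. Elsewhere $h^\circ=0$.
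\item In the star inside a crown, the first two sums also give $-\sum(n_i+n_{i+1})^2=-\sum\kappa_i^2$.
\item In the fat supertile at a Q$'$ pole, $3J_\pm\to p_\pm-2x-\sigma_\pm$. Here $p_\pm$ are the values $x$ or $k$ at the linked poles, and $\sigma_\pm$ belong to the fat supertiles whose tips are the two links.
\item In the finite part of the last sum, $K$ is read as $-\sigma$, a crown pole as $k$, and $q_T$ as minus the mean of the $J^*$ around $T$.
\end{itemize}
The form has bounded range, and its coefficients belong to a finite set of Laurent polynomials in $b$. Hence $bF=F_\infty+O(1/b)$ in operator norm, and it suffices to show that $F_\infty$ is regular. Eliminating $\hat\jmath$ sets $h=h^\circ$, after which we can evaluate the last sum in (\ref{F}).

The ten single edges of a star contribute
\[
-60s^2+12s\sum q+4s\sum p .
\]
The sums run over its five tips and over the poles of the five thin supertiles between them. A J$'$ tip has $3q=s-p-\tilde p$. A hub tip lies between two Q$'$ poles and has $5q=s+2u-x-\tilde x$, with $u=0$ unless it is adjacent to a crown link.

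Crown pole $i$ is the vertex $K$ of a fat tile of $\cT''$. Let $x_i^\pm$ be the values at $Q_\pm$ of that tile, with $+$ towards $i+1$. Let $s_{i+1/2}$ be the value at the pole of the thin tile of $\cT''$ between tiles $i$ and $i+1$. The three feet with $h^\circ=2u$, where $u=u_{i+1/2}$, have five single edges. Three end at a hub with $5q=s_{i+1/2}+2u-x_i^+-x_{i+1}^-$. The other two end at links with $3q_l=\kappa_l-x_l^+-x_l^-$, for $l=i,i+1$. Together they contribute
\[
2u\,[\,9q+3q_i+3q_{i+1}-14u-\kappa_i-\kappa_{i+1}+2x_i^++2x_{i+1}^-\,].
\]

Collecting terms, the restricted form is $-\frac29\cN$, where
\begin{align}\label{N}
\cN={}&\sum_{{\rm Q}'}(p_+-2x-\sigma_+)(p_--2x-\sigma_-)
+\sum_{\rm stars}\Big(\omega s^2+18s\sum k+10.8s\sum x\Big)\nonumber\\
&+\sum_{\rm crowns}\sum_i\Big[4.5\kappa_i^2+10.4(\kappa_i+\kappa_{i+1})^2-12.6(\kappa_i+\kappa_{i+1})s_{i+1/2}\nonumber\\
&\qquad\qquad+\sum_\pm x_i^\pm(5.4\kappa_i+2.4\kappa_{i\pm1}+3\kappa_{i\mp1})\Big].
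\end{align}
These decimals are exact. We need $\omega$ only for a star centered at a Q$''$ pole. It has three J$'$ tips and two hub tips, so $\omega=4.5(60-12-4.8)=194.4$.

\subsection{Regularity of the reduced form}

The $k$ of a crown, and the middle $k$ of a run of three, enter (\ref{N}) only through $sk$. Eliminating them sets $s=0$ at S$''$ and K$''$ poles. At each Q$''$ pole, replace its single $k$ by $k+11.8s$. This raises the coefficient of $s^2$ to $406.8$.

No Q$'$ pole is linked to two K$'$ poles, so
\[
\cN=\cN_0(x,s,\kappa)+\langle k,\Gamma(x,s,\kappa)\rangle
\]
with $\Gamma$ linear. Every remaining $k$ is linked to a pair. The $k$'s at the two ends of a pair couple to its two $x$'s by the invertible matrix $\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$, so $\Gamma^T$ is bounded below. By a Schur complement, $\cN$ is regular once $\cN_0$ is uniformly positive definite. We prove this by minimizing over $x$, then $s$, then $\kappa$.

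The terms containing $x$, together with the first sum in (\ref{N}), split into pairs and pentagons. By (G4) a block meets at most one crown pole $i$. If it does, put
\[
\kappa=\kappa_i,\qquad y=7.4\kappa_i+2.7n_i,\qquad\delta=\kappa_{i+1}-\kappa_{i-1},\qquad s^\pm=s_{i\pm1/2}.
\]
Any other block has the same form with $\kappa=y=\delta=0$, where $s^\pm$ are the at most two $s$ values it meets, padded with zeros. Let $t=s^++s^-$ and $v=s^+-s^-$.

\emph{Pairs.} The block is
\[
4[(x^+)^2-x^+x^-+(x^-)^2]+\sum_\pm x^\pm[y\mp(10.8v+0.3\delta)]-10.8\kappa t .
\]
Its minimum is $-y^2/4-10.8\kappa t-(10.8v+0.3\delta)^2/12$. The last fraction is at most $11v^2+0.07\delta^2$, so the block is at least
\begin{equation}\label{pair}
-y^2/4-10.8\kappa t-22[(s^+)^2+(s^-)^2]-0.07\delta^2 .
\end{equation}

\emph{Pentagons.} The matrix in $x$ is the circulant $(4,-2,\frac12,\frac12,-2)$. It is positive definite, with inverse $\frac1{59}(27,13,3,3,13)$. The constant term is $\kappa t$. The linear coefficients are $a_1\pm a_1'$ at $x^\pm$, $a_2\pm a_2'$ at their outer neighbors, and $-t$ at the fifth pole, where
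\[
a_1=y+5.9t,\quad a_1'=6.9v-0.3\delta,\quad a_2=6.4t-\kappa,\quad a_2'=6.4v .
\]
The minimum is $\kappa t-V/236$, with
\begin{align*}
V={}&80a_1^2+64a_1a_2+60a_2^2-12a_1t-52a_2t+27t^2+28a_1'^2+40a_1'a_2'+48a_2'^2\\
={}&80y^2-64y\kappa+60\kappa^2+(1341.6y-1093.6\kappa)t\\
&+7282.44t^2+5065.56v^2-192.72v\delta+2.52\delta^2 .
\end{align*}
The last line is at most $236[31(t^2+v^2)+0.07\delta^2]$. So the block is at least
\begin{equation}\label{pent}
-y^2/4-w-\lambda t-62[(s^+)^2+(s^-)^2]-0.07\delta^2,
\end{equation}
where $w=(21y^2-64y\kappa+60\kappa^2)/236$ and $\lambda=(1341.6y-1329.6\kappa)/236$.

\emph{The variables $s$.} Each occurs in two pairs and one pentagon, which leaves $(406.8-44-62)s^2=300.8s^2$. By (G3) and (G4) for $\cT''$, each $s$ occurs as an $s_{i\pm1/2}$ at most once. We may choose the label so that tile $i$ has a hub as its tip and tile $i\pm1$ has a J$''$ tip. Call such an $i$ a hub index. The term linear in this $s$ is
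\[
-s\,[\lambda_i+12.6\kappa_i+23.4\kappa_{i\pm1}].
\]
We keep $0.8s^2$ and use $300s^2-zs\ge-z^2/1200$. Each crown is then left with at least
\begin{equation}\label{crown}
\sum_i\Big[4.5\kappa_i^2+10.4(\kappa_i+\kappa_{i+1})^2-\frac{y_i^2}4-0.07\delta_i^2\Big]-\sum_{{\rm hub}\ i}e_i,
\end{equation}
where $e_i=w_i+[(\lambda_i+12.6\kappa_i+11.7n_i)^2+(11.7\delta_i)^2]/600$.

\emph{The variables $\kappa$.} Split $\kappa=\alpha+\beta$ into the Fourier modes with angles $\pm72^\circ$ and $\pm144^\circ$. Then $n=\alpha/\tau-\tau\beta$ and $\|\delta\|^2=(2+\tau)\|\alpha\|^2+(3-\tau)\|\beta\|^2$. The first sum in (\ref{crown}) is diagonal in these modes and is at least
\[
10.91\|\alpha\|^2+6.07\|\beta\|^2 .
\]
Expanding $e_i$ and rounding upwards gives
\[
e_i\le12.32\alpha_i^2+3.28|\alpha_i\beta_i|+0.30\beta_i^2+0.23\delta_i^2
\le13\alpha_i^2+5\beta_i^2+0.23\delta_i^2 .
\]
By (G4) there are at most two hub indices, and they are not consecutive. The projection onto the $\alpha$ modes has entries $\frac25\cos[72^\circ(i-l)]$, so
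\[
\sum_{{\rm hub}\ i}\alpha_i^2\le\tfrac25(1+\cos36^\circ)\|\alpha\|^2\le0.724\|\alpha\|^2 .
\]
Thus $\sum e_i\le10.25\|\alpha\|^2+5.32\|\beta\|^2$, and (\ref{crown}) is at least $0.6\|\kappa\|^2$.

We have shown that $\min_x\cN_0\ge0.8\|s\|^2+0.6\|\kappa\|^2$, and the part of $\cN_0$ quadratic in $x$ is uniformly positive. Hence $\cN_0$ is uniformly positive definite. This proves Theorem~\ref{main}(a).

\subsection{Transition in the degeneracy}\label{trans}

For finite $\Lambda$, the space $\cZ(\Lambda)$ is the kernel of a finite matrix with entries in $\mathbb Z[b,c]$. Take $c=0$. The kernel always contains the rings lying in $\Lambda$, and by (a) they span it when $|b|\ge b_0$. So a minor of the corresponding rank is a nonzero integer polynomial in $b$. The rings therefore span $\cZ(\Lambda)$ for all $b$ except finitely many algebraic numbers in $(-b_0,b_0)$. Let $\cE$ be the union of these exceptions over all finite $\Lambda$. This proves (b).

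Each ring vertex has two $c$ bonds. One goes to the ring vertex sharing its $J$, which has the opposite sign. The other goes from $r_\pm$ to $J_\pm$, or from $D_\pm$ to $D_\mp$. Its endpoint lies on no ring, because by (G3) a thin supertile has at most one hub of $\cT'$ as a side. Hence every combination $\psi_0$ of rings satisfies
\begin{equation}\label{C}
\langle\psi_0,C\psi_0\rangle=-\|\psi_0\|^2 .
\end{equation}
Fix $b\notin\cE$ and suppose that $\cZ(\Lambda)\ne0$ for infinitely many $c$. Then all maximal minors vanish identically in $c$, and there is a polynomial solution $\psi_0+c\psi_1+\cdots$ with $\psi_0\ne0$. By (b), $\psi_0$ is a combination of rings. The next order reads $C\psi_0=-(A+bB)\psi_1$, so $\langle\psi_0,C\psi_0\rangle=0$, contradicting (\ref{C}). Thus each $\Lambda$ has only finitely many exceptional $c$, which proves (c). It also follows that $\cZ(\Lambda)=0$ outside an algebraic curve in the $(b,c)$ plane.

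For (d), cut the plane into squares of side $l$. Up to translation, only finitely many patches occur in these squares together with their collars of width $2$. Their combined exceptional parameters form a finite set of $b$, a finite set of $c$, or an algebraic curve, in the three cases of (d). Requiring an element of $\cZ(\Lambda_L)$ to vanish within distance $2$ of the cuts imposes $O(L^2/l)$ conditions. Such an element splits into zero modes supported in single squares. Outside the exceptional parameters we obtain $\nu\le\rho+O(1/l)$ in the first case and $\nu\le O(1/l)$ in the others, with absolute constants. Taking $l$ large proves (d). \qed

In particular, the degeneracy has two jumps:
\begin{equation}
\nu(0,0)=81-50\tau,\qquad\lim_{b\to0}\nu(b,0)=\frac{47-29\tau}5,\qquad\lim_{c\to0}\nu(b,c)=0\quad(b\notin\cE),
\end{equation}
where the limits run over all nonzero values of the parameter.

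\section{Conclusions and discussions}\label{end}

The level that traps the CTQW on the Penrose lattice is separated from the rest of the spectrum by a gap. Generic hopping across the thin rhombi, however weak, lowers its weight from $9.83\%$ to exactly $\rho\approx1.54\%$. No strength of this hopping removes the trapping. Generic additional hopping across the fat rhombi removes the remaining weight. As far as the zero-energy degeneracy is concerned, the transition suggested in Ref.~\cite{MW} thus occurs at zero coupling.

These results have limits. The proved gap is far below its numerical value. We have not computed $b_0$ or the set $\cE$, which contains $0$. For a prescribed algebraic value such as $b=1.618$ we therefore prove $\nu(b,0)\ge\rho$ but not equality, and the line $b=0$, $c\ne0$ is not settled. Finally, $\nu=0$ does not exclude bound states at other energies, so it remains open whether $\overline\chi$ vanishes for generic $(b,c)$.

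\begin{thebibliography}{99}
\bibitem{FG} E. Farhi and S. Gutmann, Phys. Rev. A \textbf{58}, 915 (1998).
\bibitem{MB} O. M\"ulken and A. Blumen, Phys. Rep. \textbf{502}, 37 (2011).
\bibitem{KS} M. Kohmoto and B. Sutherland, Phys. Rev. Lett. \textbf{56}, 2740 (1986).
\bibitem{Arai} M. Arai, T. Tokihiro, T. Fujiwara, and M. Kohmoto, Phys. Rev. B \textbf{38}, 1621 (1988).
\bibitem{KT} A. Koga and H. Tsunetsugu, \emph{Antiferromagnetic order in the Hubbard model on the Penrose lattice}, arXiv:1709.01516.
\bibitem{DFK} E. Day-Roberts, R. M. Fernandes, and A. Kamenev, \emph{Nature of protected zero energy states in Penrose quasicrystals}, arXiv:2004.12291.
\bibitem{FSP} F. Flicker, S. H. Simon, and S. A. Parameswaran, Phys. Rev. X \textbf{10}, 011005 (2020).
\bibitem{MSS} A. Mazel, I. Stuhl, and Y. Suhov, \emph{A nearest-neighbor hard-core model on a Penrose graph}, arXiv:2604.21086.
\bibitem{MO} M. Mirzhalilov and M. \"O. Oktel, \emph{Perpendicular space accounting of localized states in a quasicrystal}, arXiv:2004.14123.
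\bibitem{HMT} P. Hege, M. Moscolari, and S. Teufel, \emph{Finding spectral gaps in quasicrystals}, arXiv:2205.10622.
\bibitem{MW} Y. Min and K. Wang, \emph{Continuous-time quantum walk on Penrose lattice}, arXiv:1611.05160.
\bibitem{DEFM} D. Damanik, M. Embree, J. Fillman, and M. Mei, \emph{Discontinuities of the integrated density of states for Laplacians associated with Penrose and Ammann--Beenker tilings}, arXiv:2209.01443.
\bibitem{dB} N. G. de Bruijn, Indag. Math. \textbf{43}, 39 and 53 (1981).
\end{thebibliography}

\end{document}
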